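\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{chunk}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\newcommand{\hh}{\operatorname{H}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\height}{\operatorname{ht}}
\newcommand{\lra}{\longrightarrow}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[The Improved New Intersection Theorem]{The Improved New
  Intersection Theorem\\ by a diagram chase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of Christensen and Ferraro's form of the
  Improved New Intersection Theorem. It says that $\dim R-\dim R/I$ is
  a lower bound for the length of a finite free complex over a local
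  ring $R$, provided that the higher homology and some minimal
  generator of the zeroth homology are $I$-torsion. Given a big
  Cohen--Macaulay module, the proof is a diagram chase with a \v{C}ech
  complex.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Consider an ideal $I$ in a noetherian local ring $(R,\m)$, a complex
\begin{equation*}
  F \colon 0 \lra F_n \lra \cdots \lra F_1 \lra F_0 \lra 0
\end{equation*}
of free $R$-modules of finite rank, and a minimal generator $e$ of
$\hh_0(F)$. By the New Intersection Theorem of Peskine and Szpiro
\cite{PS} and Roberts \cite{Rob}, the homology of $F$ can only be
$\m$-torsion if $n\geq\dim R$. The improved theorem of Evans and
Griffith \cite{EG}, as formulated by Hochster \cite{Ho83}, asks less
of $\hh_0(F)$:
\begin{enumerate}
\item One has $n\geq\dim R$ when $e$ and $\hh_{>0}(F)$ are
  $\m$-torsion.
\end{enumerate}
Iyengar \cite[Theorem 3.1]{Iy} brought the ideal $I$ into the
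statement:
\begin{enumerate}\setcounter{enumi}{1}
\item One has $n\geq\dim R-\dim R/I$ when $e$ is $I$-torsion and
  $\hh_{>0}(F)$ is $\m$-torsion.
\end{enumerate}
The same bound, under a determinantal hypothesis on $F$, is found in
Bruns and Herzog \cite[Theorem 9.4.1]{BH}. These refinements required
$R$ to contain a field until Andr\'e \cite{An} constructed big
Cohen--Macaulay modules in mixed characteristic. Avramov, Iyengar, and
Neeman \cite[Theorem 4.2]{AIN} then relaxed the condition on
$\hh_{>0}(F)$, at the cost of a smaller bound:
\begin{enumerate}\setcounter{enumi}{2}
\item One has $n\geq\height I$ when $e$ and $\hh_{>0}(F)$ are
  $I$-torsion.
\end{enumerate}
All three statements follow from a theorem of Christensen and Ferraro
\cite[Theorem 2.2]{CF}:
\begin{enumerate}\setcounter{enumi}{3}
\item One has $n\geq\dim R-\dim R/I$ when $e$ and $\hh_{>0}(F)$ are
  $I$-torsion.
\end{enumerate}
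The purpose of this note is to give a simpler proof of (4), which is
Theorem~\ref{thm:main} below.

The proof in \cite{CF} builds on work of Iyengar, Ma, Schwede, and
Walker \cite{IMSW}. It uses the adjunction between derived torsion and
derived completion to get a depth inequality for derived complete
complexes. It then localizes at an associated prime, distinguishes two
cases, and applies the Auslander--Buchsbaum formula for complexes three
times. The extensions of (4) to levels, by Kekkou \cite{Ke}, and to DG
rings, by Ferraro and Nason \cite{FN}, go through the same steps.

None of these steps occurs here, and neither does the derived
category. The ideal $I$ contains $c=\dim R-\dim R/I$ members of a
system of parameters; let $C$ be their \v{C}ech complex. The torsion
hypotheses allow one to chase $e$ through $F\otimes_RC$ from $F_0$ to
$F_c\otimes_RC^c$, and a big Cohen--Macaulay module shows that the
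element one arrives at is nonzero. The existence of that module, on
which \cite{CF} also rests, is the only input beyond textbook
material. Some deep input is to be expected, as already (1) implies
the Direct Summand Theorem; see Dutta \cite{Du} and Hochster
\cite{Ho83}.

The closest earlier argument is the proof of (3) in \cite{AIN}, and
the idea of playing the torsion hypotheses against the local
cohomology of a big Cohen--Macaulay module is taken from there.
Remark~\ref{rmk:AIN} compares the two proofs.

\section{Parameters and \v{C}ech complexes}

\noindent
From now on $(R,\m,k)$ denotes a commutative noetherian local ring,
and unadorned tensor products are over $R$. An element of a module is
\emph{$I$-torsion} if some power of $I$ annihilates it, and a module
is $I$-torsion if all its elements are. A \emph{minimal generator} of
a module $N$ is an element of $N\setminus\m N$.

The facts in this section are standard, and proofs are included for
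completeness. Fix a proper ideal $I$ and set $d=\dim R$ and
$c=d-\dim R/I$.

\begin{chunk}\label{chk:sop}
  There are elements $x_1,\ldots,x_c$ in $I$ that form part of a
  system of parameters for $R$. Indeed, let $0\leq i<c$ and suppose
  that $x_1,\ldots,x_i\in I$ satisfy $\dim R/(x_1,\ldots,x_i)=d-i$.
  The primes $\p\supseteq(x_1,\ldots,x_i)$ with $\dim R/\p=d-i$ are
  minimal over this ideal, so they are finite in number. None of them
  contains $I$, since $d-i>\dim R/I$. Prime avoidance yields an
  element $x_{i+1}\in I$ outside all of them, and then
  $\dim R/(x_1,\ldots,x_{i+1})=d-i-1$.
\end{chunk}

\begin{chunk}\label{chk:cech}
  The \v{C}ech complex on $x_1,\ldots,x_c$,
  \begin{equation*}
    C\colon 0\lra C^0\xrightarrow{\ \delta\ }C^1
    \xrightarrow{\ \delta\ }\cdots\xrightarrow{\ \delta\ }C^c\lra 0\:,
  \end{equation*}
  is the tensor product of the complexes $R\to R_{x_i}$. Thus $C^0=R$,
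  and $C^j$ is a direct sum of modules $R_y$, where $y$ is a product
  of $j$ of the elements $x_i$. In particular, each $C^j$ is flat. For
  $j>0$ the elements $y$ belong to $I$, so for every $I$-torsion
  element $t$ of a module $N$ one has
  \begin{equation}\label{eq:kill}
    t\otimes C^j=0\quad\text{in }N\otimes C^j\text{ for }j>0\:.
  \end{equation}
\end{chunk}

\begin{lemma}\label{lem:exact}
  If $x_1,\ldots,x_c$ is a regular sequence on an $R$-module $B$, then
  $\hh^j(C\otimes B)=0$ holds for $j<c$.
\end{lemma}

\begin{proof}
  Set $B_i=B/(x_1,\ldots,x_i)B$. We show by descending induction on
  $i$ that $\hh^j(C\otimes B_i)=0$ holds for $j<c-i$. The case $i=c$
  is trivial. For $i<c$ set $x=x_{i+1}$. As $C$ consists of flat
  modules, the exact sequence
  $0\to B_i\xrightarrow{x}B_i\to B_{i+1}\to0$ induces exact sequences
  \begin{equation*}
    \hh^{j-1}(C\otimes B_{i+1})\lra\hh^j(C\otimes B_i)
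    \xrightarrow{\ x\ }\hh^j(C\otimes B_i)\:.
  \end{equation*}
  For $j<c-i$ the first term is zero, so $\hh^j(C\otimes B_i)$ embeds
  in its localization at $x$. That localization is zero, because
  inverting $x$ makes the factor $R\to R_x$ of $C$ contractible.
\end{proof}

\section{The Improved New Intersection Theorem}

\noindent
We state the one result that is imported and then prove (4).

\begin{chunk}\label{chk:bcm}
  There is an $R$-module $B$ with $B\ne\m B$ on which every system of
  parameters for $R$ is a regular sequence; it is called a balanced
  big Cohen--Macaulay module. This is due to Hochster \cite{Ho75} if
  $R$ contains a field and to Andr\'e \cite{An} in general; see also
  \cite[Corollary 8.5.3]{BH}.
\end{chunk}

\begin{theorem}[Christensen and Ferraro]\label{thm:main}
  Consider a complex
  \begin{equation*}
    F\colon 0\lra F_n\xrightarrow{\ \partial\ }\cdots
    \xrightarrow{\ \partial\ }F_1\xrightarrow{\ \partial\ }F_0\lra 0
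  \end{equation*}
  of finitely generated free $R$-modules and an ideal $I$. Assume that
  $\hh_0(F)$ has an $I$-torsion minimal generator $e$ and that the
  modules $\hh_i(F)$ with $i>0$ are $I$-torsion. One then has
  $n\geq\dim R-\dim R/I$.
\end{theorem}

\begin{proof}
  The ideal $I$ is proper, as $e$ is nonzero. Set
  $c=\dim R-\dim R/I$, and let $x_1,\ldots,x_c$ and $C$ be as in
  \ref{chk:sop} and \ref{chk:cech}. Take $B$ as in \ref{chk:bcm} and
  choose $b\in B\setminus\m B$. The differentials of $F$ and $C$
  induce maps, still written $\partial$ and $\delta$, on the modules
  $F_i\otimes C^j$ and on the modules
  $D_i^j=F_i\otimes C^j\otimes B$. No signs are introduced, so
  $\partial\delta=\delta\partial$ holds.

  Let $z_0\in F_0=F_0\otimes C^0$ represent $e$. We first choose,
  recursively, elements
  \begin{equation}\label{eq:stair}
    z_{i+1}\in F_{i+1}\otimes C^{i+1}\quad\text{with}\quad
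    \partial z_{i+1}=\delta z_i\quad\text{for }i\geq0\:.
  \end{equation}
  To see that this is possible, note that flatness of $C^{i+1}$ gives
  \begin{equation*}
    \hh_i(F\otimes C^{i+1})\cong\hh_i(F)\otimes C^{i+1}\:.
  \end{equation*}
  For $i=0$ the class of $\delta z_0$ in this module is
  $e\otimes\delta(1)$, which is zero by \eqref{eq:kill}. For $i>0$ the
  whole module is zero by \eqref{eq:kill}, and $\delta z_i$ is a
  $\partial$-cycle since
  $\partial\delta z_i=\delta\partial z_i=\delta\delta z_{i-1}=0$.
  Thus $\delta z_i$ is a $\partial$-boundary, as required.

  Next we prove by induction on $i$ that one has
  \begin{equation}\label{eq:nonzero}
    z_i\otimes b\notin\partial D_{i+1}^{i}+\delta D_i^{i-1}
    \quad\text{for }0\leq i\leq c\:.
  \end{equation}
  For $i=0$ this says that $e\otimes b$ is nonzero in
  $\hh_0(F)\otimes B$. It is, because its image in
  $(\hh_0(F)/\m\hh_0(F))\otimes_k(B/\m B)$ is a tensor product of two
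  nonzero vectors. Now let \eqref{eq:nonzero} hold for some $i<c$, and
  suppose that $z_{i+1}\otimes b=\partial u+\delta v$ holds with
  $u\in D_{i+2}^{i+1}$ and $v\in D_{i+1}^{i}$. From \eqref{eq:stair}
  one gets
  \begin{equation*}
    \delta(z_i\otimes b-\partial v)
    =\partial(z_{i+1}\otimes b-\delta v)=\partial\partial u=0\:.
  \end{equation*}
  As $F_i$ is free and $i<c$, Lemma~\ref{lem:exact} yields
  $\hh^i(F_i\otimes C\otimes B)=0$. Hence $z_i\otimes b-\partial v$
  belongs to $\delta D_i^{i-1}$, contrary to the induction hypothesis.
  This proves \eqref{eq:nonzero}.

  In particular, $z_c\in F_c\otimes C^c$ is nonzero. Therefore
  $F_c\ne0$, and so $n\geq c$.
\end{proof}

\begin{remark}
  The proof uses neither that $F$ is bounded above nor that its
  modules are finitely generated, and freeness enters only as
  flatness. Moreover, only the elements $z_0,\ldots,z_c$ are needed.
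  Thus, with $c=\dim R-\dim R/I$, it shows that $F_c\ne0$ holds for
  every complex $\cdots\to F_1\to F_0\to0$ of flat $R$-modules such
  that $\hh_0(F)$ has an $I$-torsion minimal generator and $\hh_i(F)$
  is $I$-torsion for $0<i<c$. For an earlier extension of (1) beyond
  finite free complexes, see Nakamura, Takahashi, and Yassemi
  \cite{NTY}.
\end{remark}

\begin{remark}\label{rmk:AIN}
  Up to signs, the elements $z_i$ are the components of a cycle in the
  total complex of $F\otimes C$, so they lift $e$ to the local
  cohomology of $F$ supported at $(x_1,\ldots,x_c)$. In this light,
  \eqref{eq:stair} replaces the factorization of $R\to F$ through a
  torsion complex in the proof of \cite[Theorem 4.2]{AIN}, and
  \eqref{eq:nonzero} replaces the use of the derived torsion functor
  and the Ghost Lemma in \cite[Proposition 3.7 and Theorem 3.10]{AIN}.

  In \cite{AIN} the bound $\height I$ is deduced from a tensor
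  nilpotence theorem, which is a statement about all primes of $R$.
  Kekkou \cite[Section 4]{Ke} shows that this theorem fails if
  $\height I$ is replaced by $\dim R-\dim R/I$. The chase above tests
  nonvanishing only modulo $\m$, and that is why it can use all the
  parameters provided by \ref{chk:sop}.
\end{remark}

\end{document}
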